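\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\title{Constructions of recursive MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\ov#1{\overline{#1}}

\begin{document}

\begin{abstract}
A quasigroup is \emph{recursively differentiable} if $(x,y)\mapsto y(xy)$ is
again a quasigroup operation. Couselo, Gonz\'alez, Markov and Nechaev
conjectured in 1998 that such quasigroups, or equivalently recursive MDS codes
of length $4$ and dimension $2$, exist for every order other than $2$ and $6$.
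We prove the conjecture by explicit constructions, settling the open orders
$14$ and $18$. We then show that recursive MDS codes of any prescribed length
and dimension exist over every sufficiently large alphabet.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a set with $q$ elements and let $n>k\ge 1$. A subset $C$ of $Q^n$ is
an \emph{MDS code} of length $n$ and dimension $k$ if the projection of $C$ to
any $k$ coordinates is a bijection onto $Q^k$. The code is \emph{recursive} if
there is a mapping $f:Q^k\to Q$ such that $C$ consists of all words
$(x_1,\dots,x_n)$ with
\begin{displaymath}
    x_{i+k}=f(x_i,\dots,x_{i+k-1})\quad\text{for $1\le i\le n-k$.}
\end{displaymath}
No algebraic structure on $Q$ is assumed.

When $k=2$, we write $xy$ for $f(x,y)$. Recall that $(Q,\cdot)$ is a
\emph{quasigroup} if its multiplication table is a Latin square. A quasigroup
is \emph{recursively differentiable} if $x*y=y(xy)$ defines a quasigroup as
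well. Thus $(Q,\cdot)$ is a recursively differentiable quasigroup precisely
when
\begin{equation}\label{Eq:Code}
    \{(x,\,y,\,xy,\,y(xy));\;x,\,y\in Q\}
\end{equation}
is an MDS code. In that case the tables of $\cdot$ and $*$ are orthogonal Latin
squares. Orthogonal Latin squares of order $q$ exist if and only if $q\ne 2$,
$6$, by \cite{Tarry} and \cite{BSP}.

These notions are due to Couselo, Gonz\'alez, Markov and Nechaev \cite{CGMN},
who conjectured that the recursion excludes no further orders: \emph{A
recursively differentiable quasigroup of order $q$ exists for every $q\ne 2$,
$6$.} The conjecture has been verified:
\begin{enumerate}
\item[$\bullet$] for $q\notin\{14,18,26,42\}$, already in \cite{CGMN},
\item[$\bullet$] for $q=42$, by Markov, Nechaev, Skazhenik and Tveritinov
    \cite{MNST} in 2008,
\item[$\bullet$] for $q=26$, by Klimov \cite{Klimov} in 2026, using a perfect
    Mendelsohn design.
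\end{enumerate}
This leaves the orders $14$ and $18$.

In \S\ref{Sc:Schemes} we construct recursively differentiable quasigroups from
cyclic lists of elements of an abelian group. In \S\ref{Sc:Conjecture} we prove
the conjecture (Theorem \ref{Th:Main}). A single list of twelve integers handles
all even orders $q\ge 14$ not divisible by $3$, and two more lists handle $q=10$
and $q=18$. The proof uses none of the three results above, and it can be
checked by hand.

It is natural to ask whether the recursion restricts the size of the alphabet
for other lengths and dimensions. We show in \S\ref{Sc:Large} that, for fixed
$n>k$, a recursive MDS code of length $n$ and dimension $k$ exists for all but
finitely many $q$ (Corollary \ref{Cr:Large}). For $k=2$ this can be deduced from
Wilson's theorem on pairwise balanced designs \cite{WilsonPBD}; for $k\ge 3$ it
appears to be new. The proof combines a decomposition theorem of Keevash
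\cite{Keevash}, which by itself yields MDS codes with no recursion, with three
lemmas on colourings of cubes established in \S\ref{Sc:Cubes}.

\section{Quasigroups based on cyclic lists}\label{Sc:Schemes}

Let $Q$ be a finite set and $H\subseteq Q$. A \emph{$(Q,H)$-system} is a set
$\S$ of sequences $s=(s_i)_{i\in\Z}$ over $Q$, closed under shifts in both
directions, such that
\begin{equation}\label{Eq:System}
    s\mapsto(s_0,s_t)\quad\text{is a bijection from $\S$ onto
    $Q^2\setminus H^2$, for $t=1$, $2$, $3$.}
\end{equation}
A $(Q,\emptyset)$-system will be called a \emph{$Q$-system}. It is immediate
that the union of a $(Q,H)$-system and an $H$-system is a $Q$-system.

The next observation is close to the connection with Mendelsohn designs
\cite{Mendelsohn} used in \cite{Klimov}. Here, however, the sequences may have
different periods, and a symbol may occur several times within a period.

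\begin{lemma}\label{Lm:System}
If there is a $Q$-system, then there is a recursively differentiable quasigroup
on $Q$, and conversely.
\end{lemma}
\begin{proof}
Let $\S$ be a $Q$-system. For $x$, $y\in Q$, let $xy=s_2$, where $s$ is the
member of $\S$ with $(s_0,s_1)=(x,y)$. Since $\S$ is closed under shifts, we
have $s_3=y(xy)$, and $s\mapsto(s_i,s_j)$ is a bijection onto $Q^2$ whenever
$0\le i<j\le 3$. Hence \eqref{Eq:Code} is an MDS code.

Conversely, let $(Q,\cdot)$ be a recursively differentiable quasigroup, and let
$\S$ consist of all sequences with $s_{i+2}=s_is_{i+1}$ for every $i\in\Z$. As
$(Q,\cdot)$ is a quasigroup, every pair $(s_0,s_1)$ extends to a unique member
of $\S$. Then \eqref{Eq:System} holds because \eqref{Eq:Code} is an MDS code.
\end{proof}

Let $(G,+)$ be a finite abelian group. We consider cyclic lists of elements of
$G$ with two kinds of entries: \emph{steps} $d$, of \emph{length} $1$, and
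\emph{gaps} $[d]$, of length $2$. A \emph{segment} is obtained by starting at
some entry and reading one or more consecutive entries, possibly going around
the list several times. Its \emph{length} is the sum of the lengths of the
entries read, and its \emph{sum} is their sum in $G$. For instance, the list
$(d)$ has one segment of each length $t$, with sum $td$.

A finite family of cyclic lists is a \emph{scheme} over $G$ if:
\begin{enumerate}
\item[(S1)] the two entries following any gap are steps,
\item[(S2)] for $t=1$, $2$, $3$, every element of $G$ is the sum of exactly one
    segment of length $t$.
\end{enumerate}
Note that a segment of length $2$ consists of two steps or of one gap, while a
segment of length $3$ consists of three steps, or of a step and a gap in either
order.

The following construction adapts to sequences the classical method of
differences with infinite points, cf. \cite{BSP}, \cite{WilsonSquares}.

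\begin{proposition}\label{Pr:Scheme}
Suppose that there is a scheme over $G$ with $h$ gaps in total, and a
recursively differentiable quasigroup of order $h$. Then there is a recursively
differentiable quasigroup of order $|G|+h$.
\end{proposition}
\begin{proof}
Introduce a new symbol $\infty_\gamma$ for every gap $\gamma$ of the scheme. Let
$H$ be the set of these symbols and $Q=G\cup H$. By Lemma \ref{Lm:System}, it
suffices to find a $(Q,H)$-system.

Repeat one of the lists indefinitely in both directions, and consider the
sequences over $Q$ that follow its entries in this sense: after a term $x\in G$,
a step $d$ produces the term $x+d$, and a gap $\gamma=[d]$ produces the two
terms $\infty_\gamma$, $x+d$. Let $\S$ consist of all such sequences, for all
lists and all choices of the position with index $0$. Then $\S$ is closed under
shifts. By (S1), any two terms from $H$ in a member of $\S$ are at distance at
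least $4$.

Let $1\le t\le 3$. We have just seen that $(s_0,s_t)\notin H^2$ for $s\in\S$. A
sequence with $s_0=x\in G$ is specified by the entry that is read right after
$s_0$. It satisfies $s_t=y\in G$ if and only if this entry begins a segment of
length $t$ and sum $y-x$. By (S2), exactly one entry does so.

The sequences with $s_0=\infty_\gamma$ are obtained from any one of them by
adding a constant from $G$ to all terms in $G$. Their term $s_t$ lies in $G$, so
it takes every value in $G$ exactly once. In the same way, $s_0$ takes every
value in $G$ exactly once among the sequences with $s_t=\infty_\gamma$. This
proves \eqref{Eq:System}.
\end{proof}

\section{Recursively differentiable quasigroups of all orders other than $2$
and $6$}\label{Sc:Conjecture}

We begin with the well-known linear examples.

\begin{lemma}\label{Lm:Linear}
A direct product of recursively differentiable quasigroups is recursively
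differentiable. There is a recursively differentiable quasigroup of every order
$q\not\equiv 2\pmod 4$.
\end{lemma}
\begin{proof}
The first claim is clear, and so is the case $q=1$. Any other
$q\not\equiv 2\pmod 4$ is a product of prime powers greater than $2$. In a field
with more than two elements, choose $a\notin\{0,-1\}$ and let $x\circ y=ax+y$.
Then $y\circ(x\circ y)=ax+(a+1)y$, and both operations define quasigroups.
\end{proof}

\subsection{A class of schemes with three gaps}

If $g$ is coprime to $6$, the lists $(d)$, $d\in\Z_g$, form a scheme without
gaps. We replace nine of them with a single list.

\begin{proposition}\label{Pr:Three}
Let $g\ge 11$ be coprime to $6$. Then there is a scheme over $\Z_g$ with three
gaps.
\end{proposition}
\begin{proof}
Consider the cyclic list of integers in the first row of the following array.
Under each entry we record the sums of the segments of length $t=1$, $2$, $3$
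that begin at this entry, whenever they exist.
\begin{equation}\label{Eq:List}
\begin{array}{c|cccccccccccc}
     &[0]&3&1&[8]&4&2&0 &-2&-4 &[-8]&-1&-3\\
    \hline
    t=1& &3&1&   &4&2&0 &-2&-4 &    &-1&-3\\
    t=2&0&4& &8  &6&2&-2&-6&   &-8  &-4&  \\
    t=3&3& &9&12 &6&0&-6&  &-12&-9  &  &-3
\end{array}
\end{equation}
Let $I=\{-4,-3,\dots,4\}$. For each $t$, the segments of length $t$ have sums
$td$, $d\in I$, each occurring once.

The elements of $I$ are distinct modulo $g$. Reduce the list modulo $g$, and
adjoin the lists $(d)$ for all residues $d$ not represented in $I$. In the
resulting family, the segments of length $t$ have sums $td$, $d\in\Z_g$. Since
$1$, $2$, $3$ are invertible modulo $g$, (S2) holds. Condition (S1) is visible
in \eqref{Eq:List}.
\end{proof}

\begin{example}\label{Ex:14}
With $g=11$ we obtain the following quasigroup of order $14$ on
$\Z_{11}\cup\{A,B,C\}$, where $A$, $B$, $C$ correspond to the gaps $[0]$, $[8]$,
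$[-8]$. The subset $\{A,B,C\}$ is a group of order $3$, the translations of
$\Z_{11}$ (fixing $A$, $B$, $C$) are automorphisms, $A\cdot 0=3$, $B\cdot 0=4$,
$C\cdot 0=10$, and
\begin{displaymath}
\begin{array}{c|cccccccccccccc}
    y               &0&1&2&3&4&5 &6&7 &8&9&10&A&B&C\\
    \hline
    0\cdot y        &9&B&2&4&6&10&1&C &A&5&7 &0&8&3\\
    y\cdot(0\cdot y)&5&9&0&B&6&4 &7&10&8&C&A &3&1&2
\end{array}
\end{displaymath}
\end{example}

\subsection{Schemes for the orders $10$ and $18$}

\begin{lemma}\label{Lm:Small}
There is a scheme over $\Z_7$ with three gaps, and a scheme over $\Z_{13}$ with
five gaps.
\end{lemma}
\begin{proof}
We display the lists as in \eqref{Eq:List}. Over $\Z_7$, take the single list
\begin{displaymath}
\begin{array}{c|cccccccccc}
     &[0]&2&3&[3]&1&0&6&[4]&4&5\\
    \hline
    t=1& &2&3&   &1&0&6&   &4&5\\
    t=2&0&5& &3  &1&6& &4  &2& \\
    t=3&2& &6&4  &0& &3&1  & &5
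\end{array}
\end{displaymath}
Each of the three lower rows contains every element of $\Z_7$ once. Over
$\Z_{13}$, take the list $(0)$ together with
\begin{displaymath}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccccccc}
       &1&2&3 &[7]&4&5 &6&[12]&8&7&[1]&11&12&[4]&10&9&[8]\\
    \hline
    t=1&1&2&3 &   &4&5 &6&    &8&7&   &11&12&   &10&9&   \\
    t=2&3&5&  &7  &9&11& &12  &2& &1  &10&  &4  &6 & &8  \\
    t=3&6& &10&11 &2&  &5&7   & &8&12 &  &3 &1  &  &4&9
\end{array}
\end{displaymath}
Each of the three lower rows contains every nonzero element of $\Z_{13}$ once,
and the list $(0)$ supplies the sum $0$. In both cases (S1) holds by inspection.
\end{proof}

\begin{theorem}\label{Th:Main}
The following conditions are equivalent for a positive integer $q$:
\begin{enumerate}
\item[(i)] There is a recursively differentiable quasigroup of order $q$.
\item[(ii)] There is a recursive MDS code of length $4$ and dimension $2$ over
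    an alphabet of size $q$.
\item[(iii)] $q\ne 2$, $6$.
\end{enumerate}
\end{theorem}
\begin{proof}
We noted in the introduction that (i) and (ii) are equivalent. They imply (iii),
since there are no orthogonal Latin squares of order $2$ or, by \cite{Tarry}, of
order $6$.

Assume (iii). We prove (i) by induction on $q$. By Lemma \ref{Lm:Linear}, we may
assume that $q\equiv 2\pmod 4$ and $q\ge 10$. The same lemma provides
recursively differentiable quasigroups of orders $3$ and $5$, so Proposition
\ref{Pr:Scheme} applies to schemes with three or five gaps. Lemma \ref{Lm:Small}
therefore settles $q=10$ and $q=18$.

If $q\ge 14$ is not divisible by $3$, then $g=q-3\ge 11$ is coprime to $6$, and
we use Proposition \ref{Pr:Three}. In the remaining case, $q\ge 30$ is divisible
by $3$. Then (i) holds for $q/3\ge 10$ by induction, and we take the direct
product with a recursively differentiable quasigroup of order $3$.
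\end{proof}

\begin{remark}
The proof includes the existence of orthogonal Latin squares of all orders
$q\ne 2$, $6$. Enlarging linear Latin squares by a few new symbols is the idea
behind the sum composition of Hedayat and Seiden \cite{HS}, which Zhu \cite{Zhu}
used for a short proof of that theorem.
\end{remark}

\section{Colourings of cubes}\label{Sc:Cubes}

In this section $k\ge 2$ is a fixed integer, $p$ is a fixed prime, and
$Q=\{1,\dots,q\}$. Constants may depend on $k$ and $p$, but never on $q$.

The elements of the \emph{cube} $Q^k$ are called \emph{cells}. For
$1\le d\le k$, a \emph{$d$-flat} is a subset obtained by fixing $k-d$
coordinates, and a \emph{line} is a $1$-flat. If $\ell$ is a line and $y\in Q$,
then $\ell(y)$ is the cell of $\ell$ whose free coordinate equals $y$. A
\emph{colouring} assigns an element of $\Z_p$ to every cell.

Let $e_\alpha$, $\alpha\in\Z_p$, be the standard basis of $\Z^p$, let
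$\|\cdot\|$ be the $\ell_1$-norm, and let $\Lambda\le\Z^p$ consist of the
vectors with coordinate sum $0$. For an array $a:Q^k\to\Z^p$ and
$z\in\{0,\dots,q\}^k$, put
\begin{displaymath}
    \widehat a(z)=\sum_{x\le z}a(x),
\end{displaymath}
where $\le$ is the coordinatewise order. Every function
$\{0,\dots,q\}^k\to\Z^p$ that vanishes whenever some coordinate is $0$ equals
$\widehat a$ for a unique array $a$, given by
\begin{equation}\label{Eq:Difference}
    a(x)=\sum_{u\in\{0,1\}^k}(-1)^{u_1+\dots+u_k}\,\widehat a(x-u).
\end{equation}
Call $z$ \emph{outer} if some coordinate of $z$ equals $q$. Then $\{x;\;x\le z\}$
is a disjoint union of lines, so $\widehat a(z)$ depends only on the sums of $a$
along lines.

We first find colourings that look random along lines, and yet have bounded
discrepancy on the boxes $\{x;\;x\le z\}$.

\begin{lemma}\label{Lm:Random}
Let $r$, $t$ be positive integers and $\delta>0$. There is a constant $M$ such
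that, for all large $q$, the union of $r$ disjoint copies of $Q^k$ has a
colouring $\chi$ with the following properties:
\begin{enumerate}
\item[(i)] In each copy, for every $z\in\{0,\dots,q\}^k$, the number of cells
    $x\le z$ of any given colour differs from $z_1\cdots z_k/p$ by at most $M$.
\item[(ii)] For any distinct lines $\ell_1,\dots,\ell_s$ with $s\le t$, and any
    colours $\alpha_1,\dots,\alpha_s$, the number of $y\in Q$ such that
    $\chi(\ell_i(y))=\alpha_i$ for all $i$ differs from $p^{-s}q$ by at most
    $\delta q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m$ with $t^2p^{-m}\le\delta/4$. Let $V=\Z_p\times\Z_p^m\times\Z_p^m$ and
$B=|V|$. For $v=(\lambda,w,w')\in V$, put $\tau(v)=\lambda$ and
$\varphi(v)=(1,w',0)$. Then
\begin{equation}\label{Eq:Phi}
    \varphi(v+\mu\varphi(v))=\varphi(v)\quad\text{for $\mu\in\Z_p$},\qquad
    \tau(\varphi(v))=1.
\end{equation}
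Distinct values of $\varphi$ are not proportional, and each value is taken
$p^{-m}B$ times.

Split $Q$ into \emph{blocks} of $B$ consecutive integers and a final remainder
$R$ with $|R|<B$. Label the elements of each block bijectively by $V$, writing
$\ov y$ for the label of $y$. For a cell $x$, let
\begin{displaymath}
    I(x)=\{j;\;x_j\notin R\},\qquad
    d(x)=\varphi\Big(\sum_{j\in I(x)}\ov{x_j}\Big).
\end{displaymath}
The \emph{tile} of $x$ consists of all cells obtained from $x$ by replacing each
$x_j$, $j\in I(x)$, with an element of the same block whose label lies in
$\ov{x_j}+\Z_p\,d(x)$. By \eqref{Eq:Phi}, $d$ is constant on this set, so the
tiles partition each cube. Choose $\psi(T)\in\Z_p$ uniformly and independently
for all tiles $T$ of all $r$ cubes, and let
\begin{displaymath}
    \chi(x)=\psi(T)+\sum_{j\in I(x)}\tau(\ov{x_j})\quad\text{for $x\in T$.}
\end{displaymath}

(i) The tile of $x$ is a Cartesian product of $k$ sets. By \eqref{Eq:Phi}, if we
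vary only a coordinate $j\in I(x)$ within the tile, every colour appears once.
Suppose that, for some $j\in I(x)$, the block of $x_j$ does not contain $z_j$.
Then this block is either contained in $\{1,\dots,z_j\}$ or disjoint from it, so
all colours occur equally often among the cells of the tile that are $\le z$. In
all other tiles, every coordinate $x_j$ lies in $R$ or in the block of $z_j$.
These tiles have at most $(2B)^k$ cells altogether, so (i) holds with
$M=(2B)^k$, for every choice of $\psi$.

(ii) Let $\ell\ne\ell'$ be lines. We claim that $\ell(y)$ and $\ell'(y)$ lie in
the same tile for at most $p^{-m}q+B$ values of $y$. We may assume that both
lines are in the same cube. If their directions differ, then $y$ must be equal
to, or in the same block as, a certain fixed coordinate of $\ell'$, which leaves
at most $B$ values. If they are parallel, they differ in some fixed coordinate.
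The two values of this coordinate must be in the same block, and the difference
of their labels must be a nonzero multiple of $d(\ell(y))$. This determines
$d(\ell(y))$, leaving at most $p^{-m}B$ values of $y$ in each block, and fewer
than $B$ values in $R$. The claim follows.

Hence, for large $q$ and all but $\delta q/2$ values of $y$, the cells
$\ell_1(y),\dots,\ell_s(y)$ lie in distinct tiles, and so have independent
uniform colours. The expectation of the number in (ii) is thus within
$\delta q/2$ of $p^{-s}q$. This number depends on at most $tq$ of the variables
$\psi(T)$. A tile meets a line in at most $p$ cells, so changing one variable
changes the number by at most $tp$. By the bounded differences inequality
\cite{McDiarmid}, it deviates from its expectation by more than $\delta q/2$
with probability at most $2\exp(-\delta^2q/(2t^3p^2))$. The number of choices of
lines and colours is polynomial in $q$, so some $\psi$ works for all of them
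when $q$ is large.
\end{proof}

Next we show that bounded outer values can be realized by a sparse array.

\begin{lemma}\label{Lm:Sparse}
For every $M$ there is a constant $M'$ with the following property. Let
$D:\{0,\dots,q\}^k\to\Lambda$ satisfy $\|D(z)\|\le M$ for all $z$, and $D(z)=0$
whenever some coordinate of $z$ is $0$. Then there is $b:Q^k\to\Lambda$ such that
$\widehat b(z)=D(z)$ for every outer $z$, and
\begin{equation}\label{Eq:Sparse}
    \sum_{x\in\ell}\|b(x)\|\le M'\quad\text{for every line $\ell$.}
\end{equation}
\end{lemma}
\begin{proof}
For $\emptyset\ne S\subseteq\{1,\dots,k\}$, let the \emph{face} $S$ consist of
all $z$ with $z_j=q$ for every $j\in S$. We go through the sets $S$ in order of
nonincreasing size. At each step we subtract from the current function $D$ a
function $\widehat{b_S}$, so that the result vanishes on the face $S$ and on all
faces treated earlier.

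Consider the step $S$. Write $z'$ for the tuple of coordinates of $z$ outside
$S$, and let $g(z')$ be the restriction of the current $D$ to the face $S$. Then
$g(z')=0$ if some coordinate of $z'$ is $0$. The same is true if some coordinate
of $z'$ is $q$, since all proper supersets of $S$ have been treated. Let
$\kappa(z')\in Q$ be congruent modulo $q$ to the sum of the coordinates of $z'$,
and define $b_S:Q^k\to\Lambda$ by
\begin{displaymath}
    \widehat{b_S}(z)=\left\{\begin{array}{ll}
        g(z'),&\text{if $z_j\ge\kappa(z')$ for all $j\in S$,}\\
        0,&\text{otherwise.}
    \end{array}\right.
\end{displaymath}
The right-hand side vanishes when some coordinate of $z$ is $0$, so $b_S$ is
well defined. It agrees with $D$ on the face $S$. It vanishes on every face
$S_0$ treated earlier, because $S_0\not\subseteq S$. Thus $D-\widehat{b_S}$ is
as required, and the maximum of $\|D\|$ has at most doubled.

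Apply \eqref{Eq:Difference}, taking the differences in the coordinates from $S$
first. We see that $b_S(x)\ne 0$ only if there is a $0$-$1$ tuple $u'$ with
$x_j=\kappa(x'-u')$ for all $j\in S$. Consequently, for every $j\in S$,
\begin{displaymath}
    \sum_{i\notin S}x_i-x_j\ \text{ is congruent modulo $q$ to one of }
    0,\dots,k.
\end{displaymath}
On a line of any direction, at most $k+1$ cells satisfy this condition. The
values of $b_S$ are bounded in terms of $M$ and $k$, so $b=\sum_Sb_S$ satisfies
\eqref{Eq:Sparse} for a suitable constant $M'$.
\end{proof}

Finally, we imitate a sparse array by an actual change of colours. The
alternating arrays used below are the octahedra familiar from the theory of
integral designs, cf. \cite{GJ}, \cite{Keevash}.

\begin{lemma}\label{Lm:Switch}
For every $M'$ and $0<\eta\le 1$ there is a constant $M''$ such that the
following holds for all large $q$. Let $\chi$ be a colouring of $Q^k$ such that,
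for any $s\le 2^k$ distinct lines $\ell_i$ and any colours $\alpha_i$, at least
$\eta q$ values of $y$ satisfy $\chi(\ell_i(y))=\alpha_i$ for all $i$. Let $X$
be a set of fewer than $p$ cells, and let $b:Q^k\to\Lambda$ satisfy
\eqref{Eq:Sparse}. Then there is a colouring $\chi'$ such that:
\begin{enumerate}
\item[(i)] $\chi'$ agrees with $\chi$ on $X$, and on all but at most $M''$ cells
    of every line,
\item[(ii)] the arrays $b$ and $x\mapsto e_{\chi'(x)}-e_{\chi(x)}$ have the same
    sum along every line.
\end{enumerate}
\end{lemma}
\begin{proof}
Write each $b(x)$ as a sum of $\|b(x)\|/2$ vectors $e_\alpha-e_\beta$, and call
each summand a \emph{defect} $(x,\alpha,\beta)$. By \eqref{Eq:Sparse}, a
$d$-flat carries at most $M'q^{d-1}$ defects.

Fix a defect $(x,\alpha,\beta)$. For $y\in Q^k$ and $S\subseteq\{1,\dots,k\}$,
let $x^S$ be the cell with coordinates $y_j$ for $j\in S$ and $x_j$ for
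$j\notin S$. The cells $x^S$ with $S\ne\emptyset$ are the \emph{corners}. Call
$y$ \emph{suitable} if $y_j\ne x_j$ for all $j$, and every corner $x^S$ has
colour $\alpha$ when $|S|$ is even and colour $\beta$ when $|S|$ is odd. Choose
$y_1,\dots,y_k$ in turn. The corners with $\max S=j$ lie on $2^{j-1}$ distinct
lines determined by $y_1,\dots,y_{j-1}$, so there are at least $\eta q-1$
choices for $y_j$. Thus at least $\theta q^k$ tuples $y$ are suitable, where
$\theta=(\eta/2)^k$.

Let $y$ be suitable. The array with value $(-1)^{|S|}(e_\alpha-e_\beta)$ at
$x^S$ for all $S$, and $0$ elsewhere, has sum $0$ along every line. Hence
exchanging the colours $\alpha$ and $\beta$ on the corners has the same effect
on the line sums of $e_\chi$ as adding $e_\alpha-e_\beta$ at $x$. It remains to
choose a suitable $y$ for every defect so that all the corners are distinct,
avoid $X$, and meet every line in a bounded number of cells. Suitability always
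refers to the original colouring $\chi$.

Put $L_k=p+2^k(M'+1)$ and $L_d=4\cdot 3^k\theta^{-1}L_{d+1}$ for $1\le d<k$. We
treat the defects one at a time. A cell is \emph{used} if it lies in $X$ or is a
corner chosen earlier. A $d$-flat is \emph{full} if it contains at least
$L_dq^{d-1}$ used cells. For a defect at $x$ we choose a suitable $y$ such that:
\begin{enumerate}
\item[(a)] no corner is used,
\item[(b)] every full flat containing a corner also contains $x$.
\end{enumerate}

No flat is full at the start. When a $d$-flat becomes full, it has fewer than
$L_dq^{d-1}+2^k$ used cells. From then on, by (b), it gains used cells only from
the defects that it carries, hence at most $2^kM'q^{d-1}$ of them. As long as
the process runs, we therefore have
\begin{equation}\label{Eq:Load}
    \text{every $d$-flat contains at most $2L_dq^{d-1}$ used cells.}
\end{equation}

We check that the next choice is always possible. For fixed $S\ne\emptyset$ and
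uniformly random $y\in Q^k$, the cell $x^S$ is uniformly distributed in an
$|S|$-flat. By \eqref{Eq:Load}, (a) fails for a proportion at most
$2^{k+1}L_1/q$ of all $y$.

Now consider a $d$-flat that contains a corner but not $x$. It is given by
disjoint sets of coordinates $T\ne\emptyset$ and $U$, the coordinates in $T$
being fixed as in $y$, and those in $U$ as in $x$. For fixed $T$ and $U$, the
$q^{|T|}$ choices of $(y_j)_{j\in T}$ yield disjoint $d$-flats inside a single
$(d+|T|)$-flat. By \eqref{Eq:Load}, the proportion of full ones among them is at
most
\begin{displaymath}
    2L_{d+|T|}/L_d\le 2L_{d+1}/L_d=3^{-k}\theta/2.
\end{displaymath}
There are at most $3^k$ pairs $(T,U)$, so (b) fails for a proportion at most
$\theta/2$ of all $y$. For large $q$, some suitable $y$ thus satisfies (a) and
(b). We conclude by \eqref{Eq:Load}, with $M''=2L_1$.
\end{proof}

\section{Recursive MDS codes of arbitrary length and dimension}\label{Sc:Large}

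Let $p>k\ge 2$, with $p$ a prime, and let $Q=\{1,\dots,q\}$. A \emph{partial
word} with \emph{support} $J\subseteq\Z_p$ is a mapping $J\to Q$. It is a
\emph{word} if $J=\Z_p$, and an \emph{edge} if $|J|=k$. The \emph{edges of a
word} are its restrictions to $k$-subsets. A set of words is thus an MDS code of
dimension $k$ if and only if every edge belongs to exactly one of the words. The
\emph{shift} of a partial word $\pi$ with support $J$ is the partial word
$\sigma\pi$ with support $J+1$ given by $(\sigma\pi)(j+1)=\pi(j)$.

A set $E$ of edges is \emph{balanced} if, for every partial word $\pi$ with
support $J$, $0\le|J|<k$, the number of edges in $E$ with support $K$ that
extend $\pi$ is the same for all $k$-subsets $K\supseteq J$. It is
\emph{$(\rho,\varepsilon,t)$-typical} if the following holds for any $s\le t$
distinct partial words $\pi_1,\dots,\pi_s$ with supports of size $k-1$, and any
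$j\in\Z_p$ outside these supports: the number of $y\in Q$ such that
$\pi_i\cup\{j\mapsto y\}\in E$ for all $i$ differs from $\rho^sq$ by at most
$\varepsilon q$.

We need Keevash's theorem on partite decompositions of hypergraphs
\cite[Theorem 1.7]{Keevash}, in the special case of complete $k$-graphs on $p$
vertices, parts of equal size, and constant density.

\begin{theorem}[Keevash]\label{Th:Keevash}
Given $p>k\ge 2$ and $0<\rho\le 1$, there are $\varepsilon>0$ and an integer $t$
such that the following holds for all large $q$. For every balanced
$(\rho,\varepsilon,t)$-typical set $E$ of edges, there is a set of words whose
sets of edges partition $E$.
\end{theorem}

Theorem \ref{Th:Keevash} says nothing about symmetry. We apply it to a carefully
chosen set of representatives of the orbits of $\sigma$ on edges.

\begin{theorem}\label{Th:Cyclic}
Let $p>k\ge 2$, with $p$ a prime. For all large $q$, there is an MDS code of
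length $p$ and dimension $k$ over an alphabet of size $q$ that is closed under
cyclic shifts.
\end{theorem}
\begin{proof}
Take $\varepsilon$ and $t$ from Theorem \ref{Th:Keevash} with $\rho=1/p$. We may
assume that $t\ge 2^k$ and $\varepsilon\le p^{-t}$. Let $0\le c<p$ satisfy
$c\equiv q^k\pmod p$. Call an edge \emph{reserved} if it is constant, with value
at most $c$.

It suffices to find a balanced $(1/p,\varepsilon,t)$-typical set $E$ such that
$E$, $\sigma E,\dots,\sigma^{p-1}E$ partition the set of nonreserved edges.
Indeed, the words provided by Theorem \ref{Th:Keevash}, all their shifts, and
the constant words with values $1,\dots,c$ then contain every edge exactly once.

\emph{Prescribing the counts.} For $z\in\{0,\dots,q\}^{\Z_p}$, let
$J(z)=\{j;\;z_j<q\}$. We only consider $z$ with $|J(z)|\le k$. For an edge $x$,
write $x\le z$ if $x(j)\le z_j$ on the support of $x$. If $K\supseteq J(z)$ is a
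$k$-subset, the number of nonreserved edges $x\le z$ with support $K$ is
\begin{displaymath}
    N(z)=q^{k-|J(z)|}\prod_{j\in J(z)}z_j-\min\{c,\,\min_jz_j\}.
\end{displaymath}
This is independent of $K$, and $N(\sigma z)=N(z)$.

Since $p$ is a prime, $\Z_p$ acts freely on its nonempty proper subsets by
translation. We can therefore choose $\gamma(J)\in\{0,\dots,p-1\}$ for these
subsets so that $\gamma(J+1)\equiv\gamma(J)+1\pmod p$. Put $\gamma(\emptyset)=0$
and
\begin{displaymath}
    F(z)=\left\lfloor\frac{N(z)+\gamma(J(z))}{p}\right\rfloor.
\end{displaymath}
Then $F(z)=0$ if some $z_j=0$, and
\begin{equation}\label{Eq:Floor}
    \sum_{\alpha\in\Z_p}F(\sigma^\alpha z)=N(z).
\end{equation}
For $J(z)\ne\emptyset$, this is the identity
$\sum_{i=0}^{p-1}\lfloor(N+i)/p\rfloor=N$. For $J(z)=\emptyset$, it holds
because $p$ divides $N(z)=q^k-c$.

\emph{Constructing $E$.} Let $\mathcal K$ be a set of representatives of the
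orbits of $\Z_p$ on $k$-subsets. For $K\in\mathcal K$, the edges with support
$K$ form a cube $Q^K$. Every edge is uniquely of the form $\sigma^\alpha x$,
with $\alpha\in\Z_p$ and $x$ a cell of one of these cubes. Let $\chi$ be a
colouring of the cubes given by Lemma \ref{Lm:Random}, with $r=|\mathcal K|$ and
$\delta=\varepsilon/2$.

Fix $K\in\mathcal K$, and extend every $z\in\{0,\dots,q\}^K$ to $\Z_p$ by the
value $q$. Let $X\subseteq Q^K$ be the set of the $c$ reserved cells. Put
$a(x)=e_{\chi(x)}$ for $x\in Q^K\setminus X$, $a(x)=0$ for $x\in X$, and
\begin{displaymath}
    D(z)=\sum_{\alpha\in\Z_p}F(\sigma^\alpha z)\,e_\alpha-\widehat a(z).
\end{displaymath}
By \eqref{Eq:Floor}, $D$ takes values in $\Lambda$. It vanishes when some
coordinate is $0$, and it is bounded by a constant thanks to Lemma
\ref{Lm:Random}(i). Take $b$ from Lemma \ref{Lm:Sparse}. By Lemma
\ref{Lm:Random}(ii), Lemma \ref{Lm:Switch} applies with $\eta=p^{-t}/2$, and
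yields a colouring $\chi'$ of $Q^K$. For outer $z$, passing from $\chi$ to
$\chi'$ adds $\widehat b(z)=D(z)$ to $\widehat a(z)$. Hence
\begin{equation}\label{Eq:Counts}
    |\{x\in Q^K\setminus X;\;x\le z,\ \chi'(x)=\alpha\}|=F(\sigma^\alpha z)
    \quad\text{for all outer $z$ and all $\alpha$.}
\end{equation}
Do this for every $K\in\mathcal K$, and let
\begin{displaymath}
    E=\{\sigma^{\chi'(x)}x;\;x\text{ is a nonreserved cell of one of the cubes}\}.
\end{displaymath}
Then $E$ contains exactly one edge from every orbit of nonreserved edges, so its
$p$ shifts partition the nonreserved edges.

\emph{The set $E$ is balanced.} The edges of $E$ with support $K+\alpha$ are the
edges $\sigma^\alpha x$ with $x\in Q^K$ nonreserved and $\chi'(x)=\alpha$. Thus
\eqref{Eq:Counts} says: for every $k$-subset $L\subseteq\Z_p$ and every $z$ with
$J(z)\subsetneq L$, exactly $F(z)$ edges $x\le z$ of $E$ have support $L$.

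Let $\pi$ be a partial word with support $J\subsetneq L$. For $u\in\{0,1\}^J$,
let $z^u$ equal $\pi-u$ on $J$ and $q$ elsewhere. By inclusion and exclusion,
the number of edges of $E$ with support $L$ that extend $\pi$ is
\begin{displaymath}
    \sum_{u\in\{0,1\}^J}(-1)^{\sum_ju_j}F(z^u),
\end{displaymath}
and this does not depend on $L$.

\emph{The set $E$ is typical.} Let $\pi_1,\dots,\pi_s$ and $j$ be as in the
definition. For each $i$ there are a unique $\alpha_i\in\Z_p$ and a unique line
$\ell_i$ in one of the cubes such that
\begin{displaymath}
    \pi_i\cup\{j\mapsto y\}=\sigma^{\alpha_i}\ell_i(y)\quad\text{for all $y\in Q$.}
\end{displaymath}
The free coordinate of $\ell_i$ is $j-\alpha_i$, so $\ell_i$ determines
$\alpha_i$, and then $\pi_i$. The lines $\ell_1,\dots,\ell_s$ are therefore
distinct. The displayed edge lies in $E$ if and only if $\ell_i(y)$ is
nonreserved and $\chi'(\ell_i(y))=\alpha_i$. Each line has a bounded number of
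cells that are reserved or recoloured, by Lemma \ref{Lm:Switch}(i). Lemma
\ref{Lm:Random}(ii) now shows that the number of $y$ for which all $s$ edges lie
in $E$ differs from $p^{-s}q$ by at most $\varepsilon q/2$ plus a constant. For
large $q$, this is at most $\varepsilon q$.
\end{proof}

\begin{corollary}\label{Cr:Large}
Let $n>k\ge 1$. For all large $q$, there is a recursive MDS code of length $n$
and dimension $k$ over an alphabet of size $q$.
\end{corollary}
\begin{proof}
For $k=1$, take the constant words. For $k\ge 2$, choose a prime $p\ge n$, and
let $C$ be a code from Theorem \ref{Th:Cyclic}. Define
$f(x_0,\dots,x_{k-1})=x_k$, where $(x_0,\dots,x_{p-1})$ is the unique word of
$C$ with the given first $k$ symbols. Since $C$ is closed under cyclic shifts,
all its words satisfy $x_{i+k}=f(x_i,\dots,x_{i+k-1})$ for every $i$. The
projection of $C$ to the first $n$ coordinates is then an MDS code, and it is
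the recursive code defined by $f$.
\end{proof}

The proof of Corollary \ref{Cr:Large} gives no useful bound on the exceptional
values of $q$. For $(n,k)=(4,2)$ they are exactly $2$ and $6$, by Theorem
\ref{Th:Main}.

\begin{problem}
For which $q$ is there a recursive MDS code of length $5$ and dimension $2$ over
an alphabet of size $q$? For which $q$ is there one of length $5$ and dimension
$3$?
\end{problem}

\end{document}
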